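# A short proof of the Sotirov–Yu estimates for the Boltzmann diffusion of two gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sotirov and Yu proved pointwise bounds for the linearized Boltzmann system that describes one hard-sphere gas diffusing in another on the line. We give a short proof whose only quoted input from kinetic theory is the classical spectral gap for a single gas. It uses no Green's function theorem, Mixture Lemma or wave-interaction integral. The conclusion is also stronger: the tail $e^{-\sqrt t/C}$ of the original theorem is absent.

## 1. Introduction

### The theorem

Normalize $m_B=1$ and let $m_A>0$ be arbitrary. For $X\in\{A,B\}$, let $M_X$ be a positive multiple of $e^{-m_X|\xi|^2/2}$, and put $e_X=M_X^{1/2}$. The hard-sphere collision operators are

$$Q^{XY}(F,G)=\sigma_{XY}^2\int_{\mathbb R^3}\int_{n\in S^2,\ u\cdot n>0}\big(F(\xi')G(\xi_*')-F(\xi)G(\xi_*)\big)\,|u\cdot n|\,dn\,d\xi_*,$$

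where

$$u=\xi-\xi_*,\quad \xi'=\xi-2\beta(u\cdot n)n,\quad \xi_*'=\xi_*+2\alpha(u\cdot n)n,\quad \alpha=\frac{m_X}{m_X+m_Y},\quad\beta=1-\alpha .$$

Write $v=\xi^1$. For $x\in\mathbb R$ and $t\ge0$, consider

$$\partial_tg+v\partial_xg=L_Ag,\qquad \partial_th+v\partial_xh=L_Bh+Jg, \tag{1}$$

where

$$L_Ag=e_A^{-1}Q^{AB}(e_Ag,M_B),\qquad Jg=e_B^{-1}Q^{BA}(M_B,e_Ag),$$

$$L_Bh=e_B^{-1}\big(Q^{BB}(e_Bh,M_B)+Q^{BB}(M_B,e_Bh)\big).$$

In [1], $L_A$, $J$ and $L_B$ are called $L_{AB}$, $L_{BA}$ and $L$. Let $f=(g,h)$, let $\|\cdot\|$ denote the $L^2_\xi$ norm, and set

$$\lambda_1=-\sqrt{5/3},\qquad\lambda_2=0,\qquad\lambda_3=\sqrt{5/3}.$$

**Theorem.** *Suppose the initial datum satisfies $|f_0(x,\xi)|\le \mathbf 1_{|x|\le1}\,\psi(\xi)$ with $\|\psi\|\le1$. Then for all $x\in\mathbb R$ and $t\ge0$,*

$$\|g(x,t)\|\le C\left[\frac{e^{-x^2/(C(1+t))}}{\sqrt{1+t}}+e^{-(t+|x|)/C}\right],$$

$$\|h(x,t)\|\le C\left[\sum_{j=1}^3\frac{e^{-(x-\lambda_jt)^2/(C(1+t))}}{\sqrt{1+t}}+e^{-(t+|x|)/C}\right].$$

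Here and below, $c$ and $C$ are positive constants depending only on the parameters of the two gases.

### Previous results

The Main Theorem of Sotirov and Yu [1] treats $\psi=C(1+|\xi|)^{-3}$, with the transverse momenta excluded. It gives the bounds above, with an additional term $Ce^{-\sqrt t/C}\mathbf 1_{|x|\le2\lambda_3t}$ for $h$. By linearity, our theorem contains theirs. All comparisons refer to the arXiv version of [1]; I have not checked the journal version.

Their proof builds on the eigenvalue expansions of Ellis and Pinsky [2] and on the Green's function theory of Liu and Yu [3]. The latter includes a particle–wave decomposition, the Mixture Lemma and weighted energy estimates. Sotirov and Yu repeat this construction for $L_A$. They then convolve the two Green's functions, with a different argument on each of three time intervals.

Wu later shortened the proof of the Mixture Lemma [4] and treated the two-gas problem on a torus [5]. Recent pointwise results for a single gas still use spectral expansions and a Mixture Lemma [6, 7]. The simplest previous proof that I know is therefore that of [1] and [3], with Wu's simplification inserted.

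### What is new

The proof has three simplifications.

1. **Short waves need no regularity.** One collision followed by free flight maps $L^2_xL^2_\xi$ to $L^\infty_xL^2_\xi$ (Lemma 3). This replaces the particle–wave decomposition, the Mixture Lemma and the Sobolev interpolation.
2. **Long waves need no interaction estimates.** We treat (1) as one equation and group its slow modes by speed (Proposition 5). The resonant modes are never separated, and no transport coefficient is computed.
3. **One Fourier estimate serves both regimes.** An explicit compensating operator gives both the decay of short waves and the positivity of the diffusion matrices (Lemma 4).

The statement also improves. Between the waves, for instance on $x=\lambda_3t/2$, the solution is $O(e^{-ct})$. Thus the tail $e^{-\sqrt t/C}$, interpreted in [1] as a kinetic effect, does not occur. No velocity weight or transverse restriction is needed. Taking $g=0$ reproves the basic pointwise $L^2_\xi$ bound of [3].

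### Quoted facts and credit

Besides elementary semigroup theory, Schur's test and Weyl's theorem on the essential spectrum, we use two textbook facts.

**(F1)** [8, Ch. 7] The operator $L_B$ is self-adjoint and nonpositive on $\{\varphi:(1+|\xi|)\varphi\in L^2\}$. Zero is an isolated point of its spectrum, with eigenspace
$$N_B=\operatorname{span}\{e_B,\xi^1e_B,\xi^2e_B,\xi^3e_B,|\xi|^2e_B\}.$$

**(F2)** [9, §§I.4, III.6] For a circle in the resolvent set of a closed operator $T$, the Riesz projection $\frac1{2\pi i}\oint(z-T)^{-1}dz$ commutes with $T$ and separates the spectrum inside the circle from the rest. If the only spectral point inside is a simple pole $z_0$ of the resolvent, its range is $\ker(T-z_0)$. A norm-continuous family of projections has locally constant rank.

Several ideas are borrowed:

- The frequency splitting and the contour shift come from [3, 10].
- Grouping eigenvalues by speed is Kato's reduction process [9, §II.2.3], used for relaxation systems in [11].
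- Compensating operators for the Boltzmann equation are due to Kawashima [12]. The commutator $[\partial_v,v]=1$ is familiar from hypocoercivity [13].
- Lemma 3 is related to kinetic dispersion estimates [14] and to Guo's $L^2$–$L^\infty$ method [15].
- The role of parity in the resonance was noticed in [1].
- Estimates like those of Lemma 1 are known [1, 16]. We prove what we need.

## 2. The collision operators

Let $H=L^2(\mathbb R^3;\mathbb C^2)$. On the domain $\{\varphi:(1+|\xi|)\varphi\in H\}$, put

$$\mathcal L=\begin{pmatrix}L_A&0\\J&L_B\end{pmatrix}.$$

Let $N_A=\mathbb Ce_A$, let $P_X$ be the orthogonal projection onto $N_X$, and let $P_X^\perp=1-P_X$.

The operator $\mathcal L$ commutes with the reflection $v\mapsto-v$. Since $Q^{BA}(M_B,M_A)=0$, we have

$$JP_A=0. \tag{2}$$

**Lemma 1.** *(a) We have $\mathcal L=-\nu+K$, where $\nu=\operatorname{diag}(\nu_A,\nu_B)$ and, for some $\nu_0>0$,*

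$$\nu_0(1+|\xi|)\le\nu_X(\xi)\le C(1+|\xi|),\qquad |K\varphi|\le\kappa*|\varphi|,\qquad \kappa(p)=\frac{Ce^{-c|p|^2}}{|p|}.$$

*In particular, $K$ and $J$ are bounded.*

*(b) Each $L_X$ is self-adjoint with kernel $N_X$, and $\langle L_X\varphi,\varphi\rangle\le-\mu\|P_X^\perp\varphi\|^2$ for some $\mu>0$.*

*Proof.* (a) The collision frequencies are $\nu_X=\pi\sigma_{XB}^2\int|\xi-\eta|M_B(\eta)\,d\eta$, which are comparable to $1+|\xi|$. The other loss terms have kernels $Ce_X(\xi)e_Y(\eta)|\xi-\eta|\le\kappa(\xi-\eta)$.

Conservation of energy gives $e_X(\xi')e_Y(\xi_*')=e_X(\xi)e_Y(\xi_*)$. So every gain term has the form

$$C\iint\varphi(\eta)\,e_Y(\xi_*)\,e_Z(w)\,|u\cdot n|\,dn\,d\xi_*,$$

where $(\eta,w)$ is $(\xi',\xi_*')$ or $(\xi_*',\xi')$, and $Z$ is the species with velocity $w$.

Put $u'=\xi'-\xi_*'=u-2(u\cdot n)n=|u|\omega$. Then

$$|u\cdot n|\,dn=\tfrac14|u|\,d\omega=\tfrac12\,\delta(\Phi)\,du',\qquad\Phi=|u'|^2-|u|^2 .$$

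For fixed $\xi$, make the linear change of variables $(u,u')\mapsto(u,p)$, where $p=\eta-\xi$. The two cases are as follows.

| $\eta$ | $p$ | $w-\xi_*$ | $\nabla_u\Phi$ at fixed $p$ |
|---|---|---|---|
| $\xi'$ | $\beta(u'-u)$ | $-\alpha(u'-u)$ | $2(u'-u)$ |
| $\xi_*'$ | $-(\beta u+\alpha u')$ | $\alpha u+\beta u'$ | $-\frac2\alpha(\alpha u+\beta u')$ |

For fixed $p\ne0$, the set $\Sigma=\{\xi_*:\Phi=0\}$ is a plane or a sphere. On $\Sigma$ we have $|u|=|u'|$, so in both cases $|w-\xi_*|$ and $|\nabla_u\Phi|$ are fixed positive multiples of $|p|$. By the coarea formula, the kernel of the gain term is

$$\frac C{|p|}\int_\Sigma e_Y(\xi_*)e_Z(w)\,dS(\xi_*)\le\frac{Ce^{-c|p|^2}}{|p|}\int_\Sigma e^{-c|\xi_*|^2}dS(\xi_*). \tag{3}$$

The last integral is uniformly bounded, because a plane or sphere has area at most $4\pi r^2$ inside any ball of radius $r$.

(b) For $X=B$ this is (F1). For $X=A$, write $L_A=-\nu_A+K_A$. Here $K_A$ is a single gain term with $\eta=\xi'$, and $\Sigma$ is the plane $\xi_*\cdot p=\xi\cdot p+|p|^2/(2\beta)$. By (3), the kernel of $K_A$ is positive and at most

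$$C\kappa(p)\exp\Big(-c\big(\xi\cdot\tfrac p{|p|}+\tfrac{|p|}{2\beta}\big)^2\Big).$$

Its integral in $p$ tends to zero as $|\xi|\to\infty$, by rotation invariance and dominated convergence. By Schur's test, the parts of $K_A$ with $|\xi|>r$ or $|p|<1/r$ tend to zero in norm as $r\to\infty$. The remaining part is Hilbert–Schmidt, so $K_A$ is compact.

Exchanging pre- and post-collisional velocities gives

$$-\langle L_A\varphi,\varphi\rangle=\frac{\sigma_{AB}^2}2\iiint M_A(\xi)M_B(\xi_*)\Big|\frac{\varphi}{e_A}(\xi')-\frac{\varphi}{e_A}(\xi)\Big|^2|u\cdot n|\,dn\,d\xi_*\,d\xi .$$

Thus $L_A$ is self-adjoint and nonpositive. Since the gain kernel is positive, this form vanishes only when $\varphi/e_A$ is constant. By Weyl's theorem, the essential spectrum lies in $(-\infty,-\nu_0]$, which gives the gap. ∎

## 3. Three estimates

Let $S(t)F(x,\xi)=e^{-\nu(\xi)t}F(x-vt,\xi)$. Since $K$ is bounded, (1) has a unique mild solution in $C([0,\infty);L^2(\mathbb R;H))$. It is obtained by iterating

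$$f(t)=S(t)f_0+\int_0^tS(t-s)Kf(s)\,ds. \tag{4}$$

With $\hat f(k)=\int e^{-ikx}f\,dx$, we have

$$\hat f(k,t)=e^{t\mathcal L_k}\hat f_0(k),\qquad\mathcal L_k=\mathcal L-ikv.$$

Energy identities below are computed for data in the domain of the generator. The resulting bounds extend by density.

**Lemma 2 (far field).** *For data as in the Theorem, $\|f(x,t)\|\le Ce^{Ct-\nu_0|x|}$.*

*Proof.* Suppose $|F(x,\xi)|\le e^{-\nu_0|x|}b(\xi)$. Since $\nu_X\ge\nu_0|v|$, the function $S(t)F$ obeys the same bound. The function $KF$ obeys it with $\kappa*b$ in place of $b$. So the $n$-th term in the iteration of (4) has norm at most $e^{\nu_0(1-|x|)}(t\|\kappa\|_{L^1})^n/n!$ at $x$. Sum over $n$. ∎

**Lemma 3 (one collision).** *For $t>0$,*

$$\sup_x\|S(t)KF(x)\|\le Ct^{-1/2}e^{-\nu_0t}\|F\|_{L^2(\mathbb R;H)}.$$

*Proof.* Write $\xi=(v,\zeta)$ with $\zeta\in\mathbb R^2$. Since $1/|\zeta|$ is locally integrable in the plane, $\int\kappa(v,\zeta)\,d\zeta\le Ce^{-cv^2}$. Young's inequality in $\zeta$ and Cauchy–Schwarz in $v'$ give, for every $v$,

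$$\|K\varphi(v,\cdot)\|_{L^2_\zeta}\le C\int e^{-c(v-v')^2}\|\varphi(v',\cdot)\|_{L^2_\zeta}\,dv'\le C\|\varphi\|.$$

Apply this with $\varphi=F(x-vt)$, square, and integrate in $v$:

$$\|S(t)KF(x)\|^2\le Ce^{-2\nu_0t}\int\|F(x-vt)\|^2dv=\frac{Ce^{-2\nu_0t}}t\|F\|^2_{L^2(\mathbb R;H)}.\qquad∎$$

**Lemma 4 (Fourier decay).** *For real $k$ and $\rho=k^2/(1+k^2)$,*

$$\|e^{t\mathcal L_k}\|\le C(1+t)e^{-c\rho t}.$$

*Proof.* Fix $X$. Let $\Pi$ be the orthogonal projection onto $N_X+vN_X$, a finite-dimensional space of Schwartz functions. Set

$$R=\Pi\,\partial_v\,\Pi .$$

Then $iR$ is bounded and self-adjoint, and $Rv$ and $RL_X$ extend to bounded operators. For $\varphi\in N_X$,

$$2\operatorname{Re}\langle Rv\varphi,\varphi\rangle=2\operatorname{Re}\langle\partial_v(v\varphi),\varphi\rangle=\|\varphi\|^2 .$$

For general $\varphi$, the two ends of this identity therefore differ by $O(\|\varphi\|\|P_X^\perp\varphi\|)$.

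Now let $\dot\varphi=(L_X-ikv)\varphi$. Since $L_X=L_XP_X^\perp$,

$$\frac d{dt}\langle iR\varphi,\varphi\rangle=2k\operatorname{Re}\langle Rv\varphi,\varphi\rangle+2\operatorname{Re}\langle iRL_X\varphi,\varphi\rangle=k\|\varphi\|^2+O\big((1+|k|)\|\varphi\|\|P_X^\perp\varphi\|\big).$$

Put $E=\|\varphi\|^2-\frac{\varepsilon k}{1+k^2}\langle iR\varphi,\varphi\rangle$. For small $\varepsilon>0$ independent of $k$, $E$ is comparable to $\|\varphi\|^2$, and

$$\dot E\le-2\mu\|P_X^\perp\varphi\|^2-\varepsilon\rho\|\varphi\|^2+C\varepsilon\sqrt\rho\,\|\varphi\|\|P_X^\perp\varphi\|\le-\tfrac12\varepsilon\rho\|\varphi\|^2 .$$

Hence $\|e^{t(L_X-ikv)}\|\le Ce^{-c\rho t}$ for $X=A,B$. Since $J$ is bounded, Duhamel's formula for the second component costs at most a factor $C(1+t)$. ∎

## 4. Long waves

**Proposition 5.** *There are $\delta,\gamma,\Gamma>0$ and bounded operators $G_j(k,t)$, holomorphic in $k$ near the square $|\operatorname{Re}k|,|\operatorname{Im}k|\le\delta$, with the following properties. On the square,*

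$$\|G_j(a+ib,t)\|\le Ce^{(-\gamma a^2+\Gamma b^2)t}. \tag{5}$$

*For real $k$ with $|k|\le\delta$,*

$$\Big\|e^{t\mathcal L_k}-\sum_{j=1}^3e^{-i\lambda_jkt}G_j(k,t)\Big\|\le Ce^{-ct}. \tag{6}$$

*The same statement holds for $e^{t(L_A-ikv)}$, with only the term $j=2$.*

*Proof.* **Step 1: the slow subspace.** By (2) and Lemma 1, $\ker\mathcal L=N:=N_A\oplus N_B$, which has dimension six. For $0<|z|<\mu$,

$$(z-\mathcal L)^{-1}=\begin{pmatrix}(z-L_A)^{-1}&0\\(z-L_B)^{-1}J(z-L_A)^{-1}&(z-L_B)^{-1}\end{pmatrix}.$$

Each $(z-L_X)^{-1}-P_X/z$ is holomorphic at $0$. By (2), so is $J(z-L_A)^{-1}$. The pole of $(z-\mathcal L)^{-1}$ at $0$ is therefore simple. Its Riesz projection $P_0$ has range $N$, satisfies $P_0\mathcal L=0$, and commutes with the reflection $v\mapsto-v$.

Since $|v|\le C\nu_X$, the operator $v(z-\mathcal L)^{-1}$ is uniformly bounded on the circle $|z|=\mu/2$. On that circle, for small complex $k$,

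$$(z-\mathcal L_k)^{-1}=(z-\mathcal L)^{-1}\big(1+ikv(z-\mathcal L)^{-1}\big)^{-1}.$$

Let $P(k)$ be the corresponding Riesz projection. It has rank six, and $P(0)=P_0$. The formula shows that $P(k)$, $vP(k)$ and $\mathcal L_kP(k)$ are bounded and holomorphic in $k$.

**Step 2: the complement decays.** Let $k$ be real and small, and put $P^\perp=\operatorname{diag}(P_A^\perp,P_B^\perp)$. If $P(k)\varphi=0$, then

$$\varphi=(1-P_0)P^\perp\varphi+(P_0-P(k))\varphi,$$

so $\|\varphi\|\le C\|P^\perp\varphi\|$.

Let $\varphi=(\varphi_A,\varphi_B)$ solve $\dot\varphi=\mathcal L_k\varphi$ in the invariant subspace $\ker P(k)$. By (2), for a small fixed $\varepsilon>0$,

$$\begin{aligned}\frac12\frac d{dt}\big(\|\varphi_A\|^2+\varepsilon\|\varphi_B\|^2\big)&\le-\mu\|P_A^\perp\varphi_A\|^2-\varepsilon\mu\|P_B^\perp\varphi_B\|^2+C\varepsilon\|P_A^\perp\varphi_A\|\|P^\perp\varphi\|\\&\le-\tfrac12\varepsilon\mu\|P^\perp\varphi\|^2\le-c\|\varphi\|^2 .\end{aligned}$$

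Therefore

$$\|e^{t\mathcal L_k}(1-P(k))\|\le Ce^{-ct}. \tag{7}$$

**Step 3: the speeds.** Since $\mathcal LP_0=0$, we may write $\mathcal L_kP(k)=-ikT(k)$ with $T$ holomorphic. We have $T(k)=P(k)T(k)$, and $P_0\mathcal L=0$ gives $P_0T(k)=P_0vP(k)$. Hence

$$T(0)=P_0vP_0 .$$

We claim that $T(0)$ is diagonalizable, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$.

It vanishes on $\ker P_0$. On $\{0\}\oplus N_B$ it acts as $P_Bv$, and the Gaussian moments give

$$e_B\mapsto ve_B,\qquad ve_B\mapsto\tfrac13|\xi|^2e_B,\qquad|\xi|^2e_B\mapsto5ve_B,\qquad\xi^2e_B,\ \xi^3e_B\mapsto0 .$$

This yields five eigenvectors. The functions $(|\xi|^2-5)e_B$, $\xi^2e_B$ and $\xi^3e_B$ have eigenvalue $0$. For $j=1,3$, the function $(|\xi|^2+3\lambda_jv)e_B$ has eigenvalue $\lambda_j$.

Next, $T(0)(e_A,0)$ lies in $N$ and is odd in $v$. So for some scalar $q$ it equals $q(0,ve_B)=qT(0)(0,e_B)$. Thus $(e_A,-qe_B)$ is a sixth independent eigenvector, with eigenvalue $0$. This proves the claim, and it is all that the resonance between the two gases requires.

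**Step 4: grouping by speed.** Let $P_j(k)$ be the product of $P(k)$ with the Riesz projection of $T(k)$ for a small fixed circle about $\lambda_j$. For small $k$, these are holomorphic projections that commute with $T(k)$ and sum to $P(k)$.

By Step 3, $(T(0)-\lambda_j)P_j(0)=0$. Hence

$$D_j(k)=\frac ik\big(T(k)-\lambda_j\big)P_j(k)+\big(1-P_j(k)\big)$$

is holomorphic at $k=0$. On the range of $P_j(k)$ we have $\mathcal L_k=-i\lambda_jk-k^2D_j(k)$. Together with (7), this proves (6) for

$$G_j(k,t)=e^{-tk^2D_j(k)}P_j(k).$$

**Step 5: positivity of the diffusion.** The spectrum of $D_j(k)$ consists of $1$ and the finitely many eigenvalues $d$ on the range of $P_j(k)$. For real $k\ne0$, the number $-i\lambda_jk-k^2d$ is an eigenvalue of $\mathcal L_k$. Lemma 4, with $t\to\infty$, gives $\operatorname{Re}d\ge c/(1+k^2)$.

Each spectral point of $D_j(0)$ is isolated, so by (F2) it is a limit of spectral points of $D_j(k)$ as $k\to0$. The spectrum of $D_j(0)$ therefore lies in $\operatorname{Re}z>0$. It follows that

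$$\|\varphi\|_*^2=\int_0^\infty\|e^{-sD_j(0)}\varphi\|^2ds$$

defines an equivalent Hilbert norm, with $2\operatorname{Re}\langle D_j(0)\varphi,\varphi\rangle_*=\|\varphi\|^2$.

By continuity, $\operatorname{Re}\langle D_j(k)\varphi,\varphi\rangle_*\ge c\|\varphi\|_*^2$ for small complex $k=a+ib$. Since $|k^2-a^2|\le2|ab|+b^2$,

$$\operatorname{Re}\langle k^2D_j(k)\varphi,\varphi\rangle_*\ge(ca^2-C|ab|-Cb^2)\|\varphi\|_*^2\ge(\gamma a^2-\Gamma b^2)\|\varphi\|_*^2 .$$

Gronwall's inequality gives (5).

For $L_A-ikv$ alone, delete the second component throughout. Then $T(0)=P_AvP_A=0$, so only $\lambda_2$ occurs. ∎

## 5. Proof of the Theorem

Put $\tau=1+t$. For a sufficiently large $\Lambda$, Lemma 2 gives $\|f(x,t)\|\le Ce^{-c(t+|x|)}$ when $|x|\ge\Lambda\tau$.

So assume $|x|\le\Lambda\tau$. In this region, any error $O(e^{-ct})$ is $O(e^{-(t+|x|)/C})$. Split $f=f^\flat+f^\sharp$, where $f^\flat$ contains the frequencies $|k|\le\delta$.

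**Short waves.** By Lemma 4 and Plancherel's theorem,

$$\|f^\sharp(t)\|_{L^2(\mathbb R;H)}\le Ce^{-ct}.$$

Since $|\hat f_0(k,\xi)|\le2\psi(\xi)$, we have $|f_0^\flat|\le C\psi$, and hence $|f_0^\sharp|\le C\psi$. The function $f^\sharp$ satisfies (4) with datum $f_0^\sharp$, because Fourier multipliers in $x$ commute with $S$ and $K$. Lemma 3 now gives

$$\|f^\sharp(x,t)\|\le Ce^{-\nu_0t}+C\int_0^t\frac{e^{-\nu_0(t-s)}}{\sqrt{t-s}}\,e^{-cs}\,ds\le Ce^{-c't}.$$

**Long waves.** By (6), $f^\flat(x,t)=\frac1{2\pi}\sum_jI_j+O(e^{-ct})$, where

$$I_j=\int_{-\delta}^{\delta}e^{iky}G_j(k,t)\hat f_0(k)\,dk,\qquad y=x-\lambda_jt .$$

Because $f_0$ has compact support, $\hat f_0$ is entire and is bounded in $H$ on the square of Proposition 5. Set

$$\theta=\min\Big\{\frac1{2\Gamma},\frac\delta{\Lambda+2}\Big\},\qquad b_0=\frac{\theta y}\tau .$$

Since $|y|\le(\Lambda+2)\tau$, we have $|b_0|\le\delta$. For $b$ between $0$ and $b_0$, we have $\Gamma b^2t\le by/2$. So (5) gives

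$$\|e^{i(a+ib)y}G_j(a+ib,t)\|\le Ce^{-\gamma a^2t-by/2},\qquad by\ge0 .$$

By Cauchy's theorem, replace $[-\delta,\delta]$ by the other three sides of the rectangle with vertices $\pm\delta$ and $\pm\delta+ib_0$. The vertical sides contribute $O(e^{-\gamma\delta^2t})$. The horizontal side contributes at most

$$Ce^{-\theta y^2/(2\tau)}\int_{-\delta}^\delta e^{-\gamma a^2t}\,da\le\frac C{\sqrt{1+t}}\exp\Big(-\frac{\theta(x-\lambda_jt)^2}{2(1+t)}\Big).$$

Summing over $j$ proves the bound for $f$, and hence for $h$. For $g^\flat$, use the last assertion of Proposition 5, which leaves only the term $j=2$.

**Every $x$.** So far the bounds hold for almost every $x$. By Lemma 3 and the continuity of translations in $L^2$, the integral in (4) is a continuous $H$-valued function of $x$. The other term satisfies $\|S(t)f_0(x)\|\le e^{\nu_0(1-t-|x|)}$ at every $x$. So the bounds hold everywhere for the solution given by (4). ∎
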